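# Exact statistics for F-theory standard models

Claude

*Autonomous unpublished manuscript*

The vector-like spectra of the Quadrillion F-theory Standard Models (QSMs) are counted by cohomologies of root bundles. For 33 QSM families, Bies, Cvetič, Donagi and Ong showed that at least 93.91% of the root bundles on the quark-doublet curve have no vector-like exotics. We determine the cohomologies of all these roots, in all 708 families, for general complex structure. At most five roots per geometry have exotics, and a lattice point count identifies them and gives their spectra. We also prove that more than 99.9999997% of the roots are free of exotics on every smooth quark-doublet curve, general or not. The proofs use monodromy and intersection theory on the Jacobian, and require no computer scan.

## 1 Introduction

F-theory translates questions about particle spectra into algebraic geometry. The QSMs [1] are a large class of F-theory compactifications with the gauge group and chiral spectrum of the Standard Model. Their bases $B_3$ are toric 3-folds with $\overline K_{B_3}^3\in\{6,10,18,30\}$, obtained by triangulating 708 reflexive polytopes [3, 6]. To compare these models with the MSSM, one must also count their vector-like pairs.

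On each matter curve, the chiral and anti-chiral fields are counted by $h^0$ and $h^1$ of a line bundle. It was shown in [2] that this bundle is a root of an explicit line bundle. It is not known which roots are induced by F-theory gauge potentials, so one studies all of them.

The works [2–5] degenerate the matter curve to a nodal curve and count sections of limit roots. The strongest statistics obtained in this way are those of [5]. Averaged over 33 families, at least 93.91% of the roots on the quark-doublet curve have no exotics, and at most 5.17% have exactly one exotic pair. The best lower bound for an individual family is 99.9952% [4, 5]. These are only bounds, because sections can disappear when the curve is smoothed. The authors of [5] leave open whether all excess sections do so.

### Results

We settle this question by working on the smooth curve. Write $k=\overline K_{B_3}^3$. The following table summarizes Theorem 2.3 and Corollary 4.1.

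| $k$ | Number of roots | Roots with exotics, general curve | Fraction with exotics, any smooth curve |
|---|---|---|---|
| 6 | $12^8$ | exactly 1 | $12^{-8}$ |
| 10 | $20^{12}$ | at most 5 | $<5.9\times10^{-10}$ |
| 18 | $36^{20}$ | at most 4 | $<7.5\times10^{-11}$ |
| 30 | $60^{32}$ | at most 2 | $<1.1\times10^{-11}$ |

The table covers all 708 families and the three representations $(\mathbf 3,\mathbf 2)_{1/6}$, $(\overline{\mathbf 3},\mathbf 1)_{-2/3}$ and $(\mathbf 1,\mathbf 1)_1$. Its first row is elementary. The others rest on two steps:

1. On any curve, only a small fraction of the roots can have excess sections.
2. A root that does not extend to the ambient toric variety is moved by monodromy. In most cases its orbit is too large to consist of roots with excess sections. Two remaining cases, both at the prime 2, are excluded separately.

The first step also shows that fewer than 1% of the roots on the Higgs curve support a vector-like pair.

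Both steps have precedents. Torsion points on theta divisors were bounded in [7], and sharply in [8]. We need a bound in codimension four, which we obtain from a count of de Jonquières type. Monodromy on higher spin structures was studied in [9], and monodromy of linear systems on smooth surfaces in [10–12]. Our curves are hyperplane sections of surfaces that are typically singular. A generation theorem for vanishing cycles on singular varieties is known with rational coefficients [13]. Roots require an integral version, which we prove for the QSM geometries.

### Outline

Section 2 describes the exceptional roots and states the main theorem. Section 3 develops the counting and monodromy techniques, and Section 4 applies them. Section 5 discusses what remains open. The two arguments at the prime 2 are in Appendix A.

## 2 Root bundles meet toric geometry

Let $\Delta\subset M_{\mathbb R}$ and $\Delta^\circ\subset N_{\mathbb R}$ be the dual reflexive polytopes of a QSM family. The quark-doublet curve is $C=V(s_3,s_9)$, with $s_i\in H^0(B_3,\overline K_{B_3})$. It has genus $g=k/2+1$. The constraint of [2] is
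$$P^{\otimes n}\cong K_C^{\otimes(k+6)},\qquad n=2k.\tag{1}$$
It has $n^{2g}$ solutions, each with $\chi(P)=3$. The curves $V(s_5,s_9)$ and $V(s_1,s_5)$ carry the same constraint, so everything below applies to them too.

We work with the *dual root* $Q=K_C\otimes P^{-1}$. It satisfies
$$Q^{\otimes n}\cong K_C^{\otimes(k-6)},\qquad \deg Q=g-4,\qquad h^1(P)=h^0(Q).$$
Thus $P$ has exotics if and only if $Q$ is effective. We set $\alpha=(k-6)/n$, which equals $0,\frac15,\frac13,\frac25$ for $k=6,10,18,30$.

Let $Z$ be the toric Fano 3-fold of $\Delta$, with smooth locus $Z_0$ and anticanonical class $\overline K$. Its toric divisors $D_v$ correspond to the vertices $v$ of $\Delta^\circ$. Coning a fine triangulation of $\partial\Delta$ over the origin gives a unimodular triangulation of $\Delta$. Hence $\overline K$ embeds $Z$ in $\mathbb P^{g+1}$.

Every base $B_3$ in the family is a crepant resolution of $Z$, and the resolution is an isomorphism over $Z_0$. A general $C$ is therefore a linear section of $Z$ contained in $Z_0$. It is canonically embedded, and so is not hyperelliptic.

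Let $N'\subset N$ be the sublattice generated by the vertices of $\Delta^\circ$. Then $G=N/N'$ is the fundamental group of $Z_0$ [14, Theorem 12.1.10]. The polytope $\Delta$ is also reflexive for the lattice $M'\supset M$ dual to $N'$, where its normalized volume is $k|G|$. Three-dimensional reflexive polytopes have normalized volume at most 72 [6]. Hence
$$|G|\le 72/k.\tag{2}$$

**Lemma 2.1.** Let $B$ be a Weil divisor on $Z$ with $B\sim_{\mathbb Q}\lambda\overline K$ and $\lambda<1$. If $C\subset Z_0$, then the restriction $H^0(Z,B)\to H^0(C,B|_C)$ is bijective.

**Proof.** The divisors $\overline K-B$ and $2\overline K-B$ are $\mathbb Q$-Cartier and ample. By Batyrev–Borisov vanishing [14, Theorem 9.2.7], their negatives have cohomology only in degree three. The claim follows from the Koszul sequence
$$0\to\mathcal O_Z(B-2\overline K)\to\mathcal O_Z(B-\overline K)^{\oplus2}\to\mathcal O_Z(B)\to\mathcal O_C(B)\to0,$$
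which is exact because $B$ is Cartier near $C$. ∎

**Definition 2.2.** A dual root is *toric* if it is the restriction of a Weil divisor $B$ on $Z$ with $nB\sim(k-6)\overline K$.

Every such $B$ is linearly equivalent to
$$B_u=\sum_v\big(\alpha+\langle u,v\rangle\big)D_v$$
for some $u\in\frac1nM$ that makes all coefficients integers. The class of $B$ determines $u$ modulo $M$. The monomial sections of $B_u$ correspond to the points of $u+M$ in the finite set
$$\mathcal E(\Delta)=\Big\{u\in\tfrac1nM\ :\ \alpha+\langle u,v\rangle\in\mathbb Z_{\ge0}\ \text{ for all vertices }v\text{ of }\Delta^\circ\Big\}\subset\alpha\Delta .$$
By Lemma 2.1, each point of $\mathcal E(\Delta)$ gives an exotic pair. Our main result says that there are no others.

**Theorem 2.3.** Fix any QSM base. For $(s_3,s_9)$ in a non-empty Zariski open set, the following holds.

1. The solutions of (1) with $h^1(P)>0$ correspond bijectively to the classes of $\mathcal E(\Delta)$ modulo $M$. A class with $j$ elements gives $(h^0,h^1)=(3+j,j)$.
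2. There is exactly one such class for $k=6$. There are at most $5,4,2$ for $k=10,18,30$, respectively.

All other solutions have $(h^0,h^1)=(3,0)$.

The proof is in Section 4.1. We first illustrate the statement.

**Example 2.4.** For $k=6$ we have $\mathcal E(\Delta)=\{0\}$. Here $\deg Q=0$, so $Q$ is effective only if it is trivial. On every smooth curve, the only root with exotics is therefore $P=K_C$, with spectrum $(4,1)$. This proves the theorem for $k=6$.

**Example 2.5.** If $\mathcal E(\Delta)$ is non-empty, every integer relation $\sum c_vv=0$ satisfies $\alpha\sum c_v\in\mathbb Z$. The polytope $\Delta_{52}^\circ$ displayed in [3] has $k=10$, and four of its vertices satisfy
$$3(-1,-1,-1)+(-1,-1,3)+4(2,-1,0)+4(-1,2,0)=0.$$
The coefficients sum to 12, which is not divisible by 5. Hence all $20^{12}$ roots on the general curve have exactly three sections. The bound for this family in [5] is 96.0587%.

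**Example 2.6.** Exceptions do occur for $k=10$. Let $\Delta$ have vertices $m_0=-2e_1-2e_2-5e_3$, $e_1$, $e_2$ and $e_3$. The four integers $a_i=\alpha+\langle u,v_i\rangle$ satisfy $a_0+2a_1+2a_2+5a_3=2$. This gives $\mathcal E(\Delta)=\{m_0/5,\ e_1/5,\ e_2/5\}$. Exactly three roots have exotics, each with spectrum $(4,1)$.

## 3 Counting and monodromy techniques

### 3.1 Counting special roots

In this subsection the curve and the integer $n\geq 2$ are arbitrary.

**Proposition 3.1.** Let $C$ be a smooth curve of genus $g$. Consider the $n$-th roots of a line bundle on $C$, and let $\chi$ be their Euler characteristic. For $j>\max(\chi,0)$, at most $\binom gj n^{2g-2j}$ of them have $h^0=j$.

**Proof.** Let $P$ range over the roots with $h^0(P)=j$. Then $h^0(K_C-P)=j-\chi>0$. Choose one general effective divisor $A$ of degree $j-\chi-1$. For each $P$, the system $|K_C-P-A|$ consists of a single divisor $D_P$. This divisor has degree $g-j$, and $h^0(K_C-D_P)=j$.

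Next choose a general effective divisor $D_0$ of degree $j$, so that $h^0(K_C-D_P-D_0)=0$ for all $P$. Consider the map of $g$-dimensional varieties
$$\mu\colon C^{(g-j)}\times C^{(j)}\to\operatorname{Pic}^{n(g-j)+j}(C),\qquad (D,D')\mapsto\mathcal O_C(nD+D').$$
The points $(D_P,D_0)$ are distinct and lie in one fibre. At such a point, the annihilator of the image of $d\mu$ is
$$H^0(K_C-D_P)\cap H^0(K_C-D_0)=0.$$
So $\mu$ is étale at these points, and their number is at most $\deg\mu$.

By Poincaré's formula, the image of $C^{(d)}$ in the Jacobian has class $\theta^{g-d}/(g-d)!$ [15]. Multiplication by $n$ scales a $d$-dimensional cycle class by $n^{2d}$. Therefore
$$\deg\mu=n^{2g-2j}\frac{\theta^g}{j!\,(g-j)!}=\binom gj n^{2g-2j}.$$
∎

In particular, for $\chi=3$ the fraction of roots with $h^1>0$ is at most
$$\beta(g,n)=\sum_{j\ge4}\binom gj n^{-2j}\ \le\ \binom g4 n^{-8}\Big(1-\frac{g-4}{5n^2}\Big)^{-1}.\tag{3}$$
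The inequality is a comparison with a geometric series, valid for $0\le g-4<5n^2$.

For the Higgs curve we need a version with nodes.

**Proposition 3.2.** Let $C$ be an irreducible nodal curve with geometric genus $g$ and $d$ nodes. Consider the line bundles that are $n$-th roots of a given line bundle, and let $\chi$ be their Euler characteristic. For $b>\chi$, the fraction with $h^0\ge b$ is at most
$$f_d(b)=\sum_{j\ge b}[t^j]\,(1+t/n^2)^g(1+t/n)^d,$$
where $[t^j]$ denotes the coefficient of $t^j$.

**Proof.** The claim is trivial for $b\le0$. For $d=0$ it follows from Proposition 3.1. We proceed by induction on $d$.

Normalize one node, with preimages $p$ and $q$. Pullback $P\mapsto P'$ is $n$-to-one onto the roots on the partial normalization, and the roots in one fibre differ by their gluing constant. Suppose that $h^0(P)\ge b$.

If $h^0(P'-p)\ge b$, we apply the induction hypothesis to the bundles $P'-p$. This case accounts for a fraction of at most $f_{d-1}(b)$.

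Otherwise $h^0(P')=h^0(P)=b$, and some section of $P'$ is non-zero at $p$. Every section of $P'$ satisfies the gluing condition, so $P'$ determines the gluing constant. Moreover $h^0(P'-p-q)=b-1$, which exceeds $\chi(P'-p-q)=\chi-1$. This case accounts for a fraction of at most $f_{d-1}(b-1)/n$.

The two contributions add up to $f_d(b)$. ∎

### 3.2 Vanishing cycles

We return to the notation of Section 2. Fix a general section $s_\infty$ of $\overline K$, and set $X=Z_0\setminus V(s_\infty)$. Let $U\subset H^0(Z,\overline K)^2$ consist of the pairs $(s,s')$ for which $C=V(s,s')$ is a smooth curve in $Z_0$, transverse to $V(s_\infty)$. Put
$$Y=C\cap V(s_\infty),\qquad H=H_1(C\setminus Y,\mathbb Z),\qquad\Lambda=\ker\big(H\to H_1(X,\mathbb Z)\big).$$
The monodromy group $\Gamma$ of the family over $U$ acts on $H$. It preserves $\Lambda$ and the intersection form $\langle\,,\rangle$, which is pulled back from $H_1(C)$.

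The group $\Gamma$ is generated by loops around the hypersurface components of the complement of $U$. Picard–Lefschetz theory [16] describes their action. Write $T_\delta(h)=h+\langle h,\delta\rangle\delta$.

- **(a)** The curve acquires a node in $Z_0$. A loop acts by $T_\delta$, where $\delta\in\Lambda$ is the *vanishing cycle*.
- **(b)** The curve meets a singular one-dimensional orbit of $Z$. The transverse singularity is $xy=z^\ell$ with $\ell\ge2$. The curve acquires a node there, and we call the shrinking cycle $\varepsilon$ a *neck*. Resolving the singularity replaces this node by a chain with $\ell$ nodes, so a loop acts by $T_\varepsilon^\ell$.
- **(c)** The curve becomes tangent to $V(s_\infty)$. A loop acts trivially on $H_1(C)$.

The hypersurface (a) is irreducible. Indeed, $\overline K$ is very ample, so the conditions $s=s'=ds\wedge ds'=0$ at a point of $Z_0$ define an irreducible variety, and these varieties form a bundle over $Z_0$. Thus the set $\mathcal V\subset\Lambda$ of vanishing cycles is a single $\Gamma$-orbit up to sign.

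The next lemma controls the necks. The use of real ovals as vanishing cycles is familiar from curves on toric surfaces [10].

**Lemma 3.3.** For every neck $\varepsilon$ there is a $\delta\in\mathcal V$ with $\langle\delta,\varepsilon\rangle=\pm1$.

**Proof.** Let $E$ be the edge of $\Delta$ that corresponds to the singular orbit. The associated hypersurface (b) is irreducible, so it suffices to treat one neck belonging to $E$.

Choose adjacent lattice points $m_0,m_1\in E$. With sums running over lattice points of $\Delta$, set
$$s=\mathbf x^{m_1}-\mathbf x^{m_0},\qquad s'=F_t-a,\qquad F_t=t\sum_{m\in E}\mathbf x^m+\sum_{m\notin E,\ m\ne0}\mathbf x^m .$$
The positive real points of the torus with $s=0$ form a plane in logarithmic coordinates. For $t>0$, the function $F_t$ is proper on this plane and has positive definite Hessian, since $0$ is interior to $\Delta$. For $a>\min F_t$, the equation $s'=0$ therefore cuts out one oval $\delta$. As $a$ decreases to $\min F_t$, the oval shrinks to an ordinary node in the torus.

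Now fix $a$ large and let $t$ decrease from 1 to 0. Near the singular orbit, $V(s)$ is the surface $xy=z^\ell$, with $z=\mathbf x^{-m_0}$. On this surface,
$$s'/\mathbf x^{m_0}=c_0t+c_1x+c_2y-(a-c_3)z+\text{higher order terms}.$$
Here $c_0,c_1,c_2>0$, since $x$ and $y$ must occur by very ampleness.

At $t=0$ the curve has a node at the origin. Each of its two branches is real, is parametrized by $z$, and has $x,y>0$ when $z>0$. For small $t>0$, the oval thus meets each boundary circle of the Milnor annulus exactly once, transversally. So it has intersection number $\pm1$ with the neck.

These special curves can be degenerate away from the oval. However, the two ends of our path lie on smooth local branches of (a) and (b), along which the respective nodes persist. Move the ends to general points of these branches, and perturb the rest of the path into $U$. The oval persists by the implicit function theorem, and the intersection number does not change. ∎

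**Lemma 3.4.** The map $H\to H_1(X,\mathbb Z)$ is surjective, and $\mathcal V$ generates its kernel $\Lambda$. The cokernel of $\Lambda\to H_1(C,\mathbb Z)$ is $G$.

**Proof.** Take $s$ general and put $S=V(s)$. A general hyperplane section of a smooth quasi-projective 3-fold has the same fundamental group as the 3-fold [17]. Hence $H_1(S\cap X)=H_1(X)$.

For general $s'$, consider the function $s'/s_\infty$ on $S\cap X$. Its general fibre is $C\setminus Y$. The base points $Y$ of the pencil are transverse, so the only special fibres are of types (a) and (b).

Up to homotopy, a fibre of type (a) attaches a disc along its vanishing cycle. A fibre of type (b) attaches a punctured neighbourhood of the singularity $xy=z^\ell$ along the Milnor annulus. This neighbourhood has fundamental group $\mathbb Z/\ell$, generated by the neck. By Mayer–Vietoris, $H_1(S\cap X)$ is the quotient of $H$ by certain vanishing cycles and classes $\ell\varepsilon$.

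For $\delta$ as in Lemma 3.3, we have $\pm\ell\varepsilon=T_\varepsilon^\ell\delta-\delta$, which is a difference of vanishing cycles. This proves the first two claims. Dividing also by the loops around $Y$ turns $H$ into $H_1(C)$, and $H_1(X)$ into $H_1(Z_0)=G$. ∎

For a prime $p$, let $\nu_p=\dim_{\mathbb F_p}G/pG$. Let $J$ be the Jacobian of $C$, and let $\Sigma_p$ be the image of $\Lambda$ in $H_1(C,\mathbb F_p)\cong J[p]$. By Lemma 3.4, $\Sigma_p$ has codimension $\nu_p$. The quotient of $\Lambda/p\Lambda$ by the radical of the intersection form is the symplectic space
$$W_p=\Sigma_p/(\Sigma_p\cap\Sigma_p^\perp),\qquad\dim W_p\ge2g-2\nu_p>0.$$

**Lemma 3.5.** Join $\delta,\delta'\in\mathcal V$ when $\langle\delta,\delta'\rangle\not\equiv0\pmod p$. The resulting graph is connected.

**Proof.** The components of the graph span mutually orthogonal subspaces whose sum is $W_p$. These subspaces are therefore symplectic, and the sum is direct. Since $\Gamma$ permutes them transitively, each has dimension at least two.

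An element $\gamma$ that moves a component must then have $\operatorname{rank}(\gamma-1)\ge2$ on $W_p$. For the generators (a), (b) and (c), this rank is at most one. So $\Gamma$ fixes every component, and there is only one. ∎

### 3.3 Orbits of roots

Let $Q=\mathcal O_C(D)$ be a dual root. Since $Y$ is a canonical divisor, there is a rational function $f$ with divisor $nD-(k-6)Y$. Define
$$\phi_Q\colon H\to\tfrac1n\mathbb Z/\mathbb Z,\qquad\phi_Q(h)=-\frac1{2\pi i\,n}\int_h\frac{df}f .$$
This identifies dual roots with the characters that take the value $\alpha$ on each small loop around a point of $Y$. Indeed, both sets are torsors under $J[n]$, and the map respects this action. The identification also commutes with monodromy. In particular, $T_\delta^j$ acts by
$$\phi\mapsto\phi-j\,\phi(\delta)\,\langle\,\cdot\,,\delta\rangle.\tag{4}$$

**Definition 3.6.** The *level* $e$ of $Q$ is the order of $\phi_Q|_\Lambda$. It divides $n$ and is constant on $\Gamma$-orbits.

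**Lemma 3.7.** The bundle $Q^{\otimes e}$ is the restriction of a Weil divisor $B$ on $Z$ with $(n/e)B\sim(k-6)\overline K$. In particular, roots of level one are toric. Distinct classes $B_u$ restrict to distinct roots.

**Proof.** By Lemma 3.4, $e\phi_Q$ descends to a character of $H_1(X)$. By the Riemann existence theorem and Kummer theory, this character is the monodromy of $F^{-e/n}$ for a rational function $F$ on $Z$. Its value on a loop around $V(s_\infty)$ is $e\alpha$. Hence
$$\operatorname{div}F=(n/e)B-(k-6)V(s_\infty)$$
for a Weil divisor $B$. The bundles $\mathcal O_C(B)$ and $Q^{\otimes e}$ are $(n/e)$-th roots of $K_C^{\otimes(k-6)}$ with the same character, so they agree.

The class of $B_u$ is determined by its character on $H_1(X)$. The last claim thus follows from the surjectivity of $H\to H_1(X)$. ∎

**Proposition 3.8.** Let $p$ be a prime that divides the level $e$ of $Q$.

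1. If $p^2\mid e$, the orbit of $Q$ contains $Q+\Sigma_p$.
2. If $p$ is odd, the orbit of $Q$ contains at least $p^{2g-2\nu_p}-1$ points of $Q+J[p]$.

**Proof.** Let $\Gamma'\subset\Gamma$ be generated by the $T_\delta^{e/p}$ with $\delta\in\mathcal V$. By (4), the $\Gamma'$-orbit of $Q$ lies in $Q+J[p]$. Put $\psi=(e/p)\phi_Q|_\Lambda$. This is a non-zero linear form on $\Lambda/p\Lambda$.

Suppose that $p^2\mid e$. Then $\Gamma'$ fixes $\psi$, and $T_\delta^{e/p}$ acts on the $\Gamma'$-orbit as translation by $\pm\psi(\delta)\delta$. Let $A\subset\Lambda/p\Lambda$ be spanned by the $\delta_1\in\mathcal V$ with $\psi(\delta_1)\ne0$. We must show that $A$ contains every $\delta\in\mathcal V$.

If $\delta\notin A$, then $\psi(\delta)=0$. For each $\delta_1$ as above, it follows that $\psi(T_\delta\delta_1)\neq 0$, and so $\langle\delta_1,\delta\rangle\delta=T_\delta\delta_1-\delta_1$ lies in $A$. This forces $\langle\delta_1,\delta\rangle\equiv0\pmod p$. Thus every vanishing cycle outside $A$ is orthogonal to $A$, and Lemma 3.5 shows that there is none. This proves (1), and also (2) when $p^2\mid e$.

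Now suppose that $p$ is odd and $p^2\nmid e$. On $\Lambda/p\Lambda$, the group $\Gamma'$ acts as the group generated by all $T_\delta$. A non-zero invariant subspace of $W_p$ pairs non-trivially with some $\delta$, and so contains $\delta$. By Lemma 3.5 it is all of $W_p$. McLaughlin's theorem [18] states that, for odd $p$, an irreducible subgroup of a symplectic group over $\mathbb F_p$ generated by transvections is the whole group. Hence $\Gamma'$ surjects onto $\mathrm{Sp}(W_p)$.

By (4), $\Gamma'$ acts on the affine space $\psi+W_p^*$ with linear part $\mathrm{Sp}(W_p)$. The translations in its image form an invariant subspace. If this subspace is non-zero, the action is transitive. If it is zero, the element with linear part $-1$ is central. Its unique fixed point is then fixed by $\Gamma'$, and $\Gamma'$ is transitive on the remaining points.

The point $\psi$ is not fixed, because $\psi(\delta)\ne0$ for some $\delta$, and every vanishing cycle is non-zero in $W_p$. Its orbit therefore has at least $|W_p|-1$ elements. The $\Gamma'$-orbit of $Q$ maps onto this orbit, which proves (2). ∎

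## 4 Implications for F-theory QSMs

### 4.1 Exact spectra for general complex structure

**Proof of Theorem 2.3.** By Example 2.4, we may assume that $k\ge10$.

The dual roots form a finite étale cover of $U$, on which effectivity is a Zariski closed condition. On each connected component, this condition holds either everywhere or on a proper closed subset. Remove the images of these proper subsets from $U$. Over the remaining open set, let $Q$ be an effective dual root. Then every root in its component is effective, and in particular its whole $\Gamma$-orbit is. We claim that $Q$ has level $e=1$.

*Suppose that an odd prime $p$ divides $e$.* Apply (3) to the $p$-th roots of $P^{\otimes p}$. Together with Proposition 3.8(2), this gives
$$p^{-2\nu_p}-p^{-2g}\le\beta(g,p).$$
Since $p\mid2k$, there are four cases. The bounds (2) and (3) contradict the inequality in each of them:

| $k$ | $g$ | $p$ | Order of $G$ | $p^{-2\nu_p}$ | $\beta(g,p)$ |
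|---|---|---|---|---|---|
| 10 | 6 | 5 | $\le7$ | $\ge1/25$ | $<0.001$ |
| 18 | 10 | 3 | $\le4$ | $\ge1/9$ | $<0.04$ |
| 30 | 16 | 3 | $\le2$ | $1$ | $<0.38$ |
| 30 | 16 | 5 | $\le2$ | $1$ | $<0.01$ |

As $8\nmid n$, it follows that $e\in\{1,2,4\}$.

*Suppose that $e=4$.* By Proposition 3.8(1), every bundle in $Q+\Sigma_2$ is effective. Twisting by three points of $C$ places a coset of $\Sigma_2$ in the theta divisor. Since $|G|\le7$, the index of $\Sigma_2$ in $J[2]$ is at most four. This contradicts Proposition A.1.

*The case $e=2$* is excluded by Proposition A.2.

Hence $e=1$, and $Q$ is toric by Lemma 3.7. Lemmas 2.1 and 3.7 now give part 1.

For part 2, any two points of $\mathcal E(\Delta)$ differ by an element of $M'\cap\frac1nM$. The number of classes is thus at most the order of the $n$-torsion subgroup of $M'/M$. The group $M'/M$ has order $|G|$, which is at most $7,4,2$ for $k=10,18,30$. A group of order at most 7 that is killed by 20 has order at most 5. ∎

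### 4.2 Absence of vector-like quark-doublets on every smooth curve

Moduli stabilization might select a special curve, to which Theorem 2.3 does not apply. The statistical conclusion still holds there.

**Corollary 4.1.** On every smooth quark-doublet curve of every QSM, the fraction of roots without vector-like exotics is at least
$$1-12^{-8}>99.9999997\%.$$
Equality holds exactly when $k=6$.

**Proof.** For $k=6$, use Example 2.4. In the other cases, (3) gives
$$\beta(6,20)<5.9\times10^{-10},\qquad\beta(10,36)<7.5\times10^{-11},\qquad\beta(16,60)<1.1\times10^{-11}.$$
All three numbers are smaller than $12^{-8}\approx2.3\times10^{-9}$. ∎

The bound holds for each geometry, so it holds for every weighted average, including the one used in [5]. No estimate of the number of triangulations is needed. It replaces the lower bound 93.91% by $1-12^{-8}$, and the upper bound 5.17% for one exotic pair by $12^{-8}$.

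### 4.3 Vector-like pairs on the Higgs curve

The Higgs curve is
$$C_H=V(s_3,\ s_2s_5^2-s_6s_1s_5+s_9s_1^2).$$
It has class $3\overline K$ on the K3 surface $V(s_3)$, and hence arithmetic genus $1+9k/2$. Its root constraint is
$$P^{\otimes2k}\cong K_{C_H}^{\otimes(k+4)}(-30Y_1),\qquad Y_1=V(s_3,s_5,s_9),$$
which again gives $\chi(P)=3$ [2].

For general sections, $C_H$ has ordinary nodes at the $k$ points $V(s_1,s_3,s_5)$, since $s_6^2-4s_2s_9$ does not vanish there. By Bertini's theorem it is irreducible and smooth elsewhere. Its geometric genus is $1+7k/2$. One may count roots on $C_H$ itself, reading $K_{C_H}$ as the dualizing sheaf, or on its normalization. We bound both.

**Corollary 4.2.** Suppose that $C_H$ is irreducible, with these $k$ nodes as its only singularities. Fewer than 1% of the line bundles that solve the root constraint have $h^1>0$. On the normalization, for the $2k$-th roots of any line bundle whose roots have $\chi=3$, the fraction with $h^1>0$ is below $3\times10^{-5}$.

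**Proof.** Apply Proposition 3.2 with $b=4$. The coefficient of $t^j$ is at most $\lambda^j/j!$, where
$$\lambda=\frac{1+7k/2}{4k^2}+\frac12<0.66.$$
We have $\sum_{j\ge4}0.66^j/j!<0.01$. On the normalization the term $\frac12$ is absent. Then $\lambda\le22/144$, and the sum is below $3\times10^{-5}$. ∎

The curve of the representation $(\overline{\mathbf 3},\mathbf 1)_{1/3}$ has the same form after relabelling the sections, so the same bounds apply to it.

## 5 Summary and outlook

For general complex structure, Theorem 2.3 gives the spectrum of every root on three of the five matter curves, in all QSM families. The excess sections found on nodal curves in [4, 5] all disappear under a general smoothing, except for those counted by $\mathcal E(\Delta)$. Their frequency on the nodal curve therefore gives no evidence that a Higgs pair is common. Corollary 4.2 shows that such a pair is rare among the roots.

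Like the earlier statistics, these results concern all solutions of the root constraints. They do not decide which solutions come from F-theory gauge potentials. This distinction matters, because the toric roots are exactly the ones fixed by monodromy. A prescription that selects a single root, varying continuously over all of $U$, must select a toric root. Whether that root has exotics is then decided by $\mathcal E(\Delta)$.

We have not determined the exact spectra on the two high-genus curves. The counting bound is weaker there, and the argument for level two uses the K3 geometry. It would also be useful to describe the special loci in moduli space on which a Higgs pair appears.

## A Orbits at the prime two

### A.1 Level four

The following argument extends the classical theta group proof that a theta divisor cannot contain all points of order two; compare [7].

**Proposition A.1.** Let $J$ be the Jacobian of a smooth curve of genus $g\ge2$. No translate of the theta divisor contains a subgroup $\Sigma\subset J[2]$ of index at most four.

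**Proof.** Take $\Theta$ symmetric and put $\mathsf V=H^0(J,2\Theta)^*$. We use three standard facts [15]:

- The Kummer map $\kappa\colon J\to\mathbb P(\mathsf V)$ is a morphism whose image spans $\mathbb P(\mathsf V)$.
- There is a non-degenerate bilinear form on $\mathsf V$ for which $\kappa(a)\perp\kappa(b)$ exactly when $a+b\in\Theta$ or $a-b\in\Theta$.
- Translations by $\sigma\in J[2]$ lift to operators $U_\sigma$. These form a basis of $\operatorname{End}\mathsf V$ and commute up to the Weil pairing.

We may assume that $\Sigma$ has index four. Suppose that $c+\Sigma\subset\Theta$. Let $\mathcal A$ be the semisimple algebra spanned by the $U_\sigma$ with $\sigma\in\Sigma$. For every $a$, the subspace $\mathcal A\kappa(a)$ is orthogonal to $\kappa(c-a)$. In particular it is a proper subspace.

The commutant of $\mathcal A$ is spanned by the four $U_\tau$ with $\tau\in\Sigma^\perp$. It is either $\mathbb C^4$ or $M_2(\mathbb C)$.

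In the first case, $\mathsf V=\bigoplus_{i=1}^4\mathsf V_i$ and $\mathcal A=\bigoplus\operatorname{End}\mathsf V_i$. For general $a$, all four components of $\kappa(a)$ are non-zero. Then $\mathcal A\kappa(a)=\mathsf V$, a contradiction.

In the second case, $\mathsf V=\mathbb C^2\otimes\mathsf V'$ and $\mathcal A=\operatorname{End}\mathsf V'$. Every $\kappa(a)$ must be a tensor of rank one. Thus $\mathcal A\kappa(a)=\pi(a)\otimes\mathsf V'$ for a morphism $\pi\colon J\to\mathbb P^1$, which is non-constant because $\kappa(J)$ spans.

The fibre of $\pi$ through $a$ maps into $\kappa(c-a)^\perp$, so it lies in the union of two translates of $\Theta$. Since $\Theta$ is irreducible, the fibre contains one of them. But an ample divisor meets every other fibre of $\pi$, a contradiction. ∎

### A.2 Level two

Here we count tangency conditions, in the manner of the deformation arguments of [19], and compare the result with Clifford's theorem.

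**Proposition A.2.** A connected component of the cover of dual roots that has level two does not consist entirely of effective bundles.

**Proof.** Suppose that it does. Fix a general $s$ and let $S=V(s)\subset Z$, a K3 surface with rational double points. Its hyperplane sections $C$ form a $g$-dimensional family with tangent space $H^0(C,K_C)$.

*Step 1: a curve with even contact.* By Lemma 3.7, $Q^{\otimes2}=\mathcal O_C(B)$ for a fixed Weil divisor $B$ with $(n/2)B\sim(k-6)\overline K$. Since $2\alpha<1$, Lemma 2.1 applies. Every $D\in|Q|$ therefore determines a curve $R\sim B|_S$ on $S$ with $R|_C=2D$.

Write $R=R_1+2R_2$ with $R_1$ reduced. Near a general triple $(C,Q,D)$, the curves $R_1$ and $R_2$ vary holomorphically. They stay in fixed linear systems, because $S$ has no continuous families of divisor classes.

If $R_1=0$, then $Q=\mathcal O_C(R_2)$ and $nR_2\sim(k-6)\overline K|_S$. The character $\phi_Q$ then extends to $H_1(S\cap X)=H_1(X)$, so $Q$ has level one. Hence $R_1\ne0$, and $R_1|_C=2D_1$ for a non-zero effective divisor $D_1$.

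*Step 2: a lower bound on the dimension.* Put $r=\dim|D|$, $r_1=\dim|D_1|$ and $r_2=h^0(C,R_2|_C)-1$. Then $r\ge r_1+r_2$. For fixed $C$, the divisor $D=D_1+R_2|_C$ moves in dimension $r$, so $D_1$ moves in dimension at least $r-r_2\ge r_1$. The family $\mathcal F$ of pairs $(C,R_1)$ therefore satisfies
$$\dim\mathcal F\ge g+r_1.\tag{5}$$

*Step 3: an upper bound on the dimension.* Work at a general point of $\mathcal F$, and let $F$ be an equation of $R_1$. At each point $p$ of $D_1$, choose coordinates $(x,y)$ on $S$ with $C=\{y=0\}$. Let $\tau_p$ be the maximum of 1 and the pole order of $(F_y/F)|_C$ at $p$. Set
$$T=\sum_p\tau_p\,p\ \le\ 2D_1,\qquad T'=\sum_p\lceil\tau_p/2\rceil\,p\ \le\ D_1 .$$

A tangent vector to $\mathcal F$ is a pair $(\omega,\dot F)$, with $\omega\in H^0(K_C)$ and $\dot F$ defined modulo $F$. The multiplicities of $R_1|_C$ are locally constant on $\mathcal F$. Differentiating $F$ along the moving curve therefore shows that
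$$\frac{\dot F+\omega F_y}{F}\bigg|_C\quad\text{has at most a simple pole at each }p.\tag{6}$$
We use this to bound the image and the fibres of the projection $(C,R_1)\mapsto R_1$.

By (6), $(\dot F/F)|_C$ lies in $H^0(C,T)$. This function is constant only if $\dot F$ is proportional to $F$. Indeed, $R_1$ has degree at most $k-6$, so no curve in $|R_1|$ contains $C$, which has degree $k$. The image thus has dimension at most $h^0(T)-1$. As $C$ is not hyperelliptic and $0<\deg T<2g-2$, Clifford's theorem gives
$$h^0(T)-1<\tfrac12\deg T\le\deg T'.$$

Along a fibre we have $\dot F=0$. If $\tau_p\ge2$, then (6) shows that $\omega$ vanishes at $p$ to order at least $\tau_p-1\ge\lceil\tau_p/2\rceil$. If $\tau_p=1$, then $F_x$ and $F_y$ both vanish at $p$, because $F|_C$ vanishes to order at least two. In that case $p$ is one of the finitely many singular points of $R_1$. Since $\tau_p$ is locally constant, $p$ stays fixed along the fibre, and so $\omega(p)=0$.

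The fibre therefore has dimension at most
$$h^0(K_C-T')=g-\deg T'+h^0(T')-1\le g-\deg T'+r_1 .$$
Adding the two bounds gives $\dim\mathcal F<g+r_1$, which contradicts (5). ∎
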